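\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\G}{\mathcal G}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\hW}{\widehat W}
\newcommand{\hH}{\widehat H}
\newcommand{\hL}{\widehat L}
\newcommand{\WW}{W_{2,\mathcal W}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\cc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The metric generated by static vector valued transport]{Vector valued optimal transport: the metric generated by the static formulation}
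\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 49J45, 28A33}
\keywords{Vector valued optimal transport, optimal transport on graphs, relaxation}

\begin{document}

\begin{abstract}
Craig, Garc\'ia Trillos, and Nikoli\'c introduced a dynamic distance $W$ and a static semimetric $D$ for probability measures on $\Rd\times\G$, with $\G$ a weighted graph, and proved that $W\le D$. We identify the largest metric below $D$. It has a Benamou--Brenier formula whose Hamiltonian is a concave envelope, it lies between $W$ and $\sqrt2\,W$, and it equals $W$ exactly when the interpolation function is the arithmetic mean. We characterize the best constant for every graph and interpolation function. We then prove that chains of five static steps are bi-Lipschitz equivalent to $W$, with a constant depending only on the graph, and that four steps do not suffice in general. For one step, we prove a reverse inequality with optimal exponent on arbitrary convex domains. Finally, we recover $W$ exactly as the limit of a static splitting scheme.
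\end{abstract}

\maketitle

\section{Introduction}

The Wasserstein distance can be computed by minimizing a cost over couplings or, following Benamou and Brenier \cite{BB}, by minimizing kinetic energy along the continuity equation. The Hellinger--Kantorovich distance, which allows mass to be created and destroyed, has the same pair of descriptions \cite{LMS,CPSV}.

For measures with several components that can be converted into one another, this equivalence breaks down. Craig, Garc\'ia Trillos, and Nikoli\'c \cite{CGN} introduced dynamic and static formulations in this setting, showed that they differ, and proved that the dynamic one is smaller. Here we determine the metric that the static formulation generates, compare it sharply with the dynamic distance, and find how many static steps are needed to approximate that distance within a constant factor.

\subsection{Motivation}
A vector valued measure may describe a labeled dataset or a population of several species. The dynamic distance is the one associated with gradient flows of multispecies PDE, while the static formulations are linear programs. To use one in place of the other, one needs estimates in both directions, preferably with no loss of exponent at small scales and no dependence on the size or dimension of the domain.

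\subsection{Vector valued measures and previous work}
Let $\Omega\subseteq\Rd$ be closed and convex, possibly unbounded. We take $d\ge1$ and assume that $\Omega$ has nonempty interior; a lower dimensional set can be viewed inside its affine hull. Let $\G$ be a connected graph on $n\ge2$ nodes with symmetric weights $q_{ij}\ge0$. We write $\Pt(\Omega\times\G)$ for the set of $n$-tuples $\mu=(\mu_i)$ of nonnegative measures on $\Omega$ such that $\bar\mu:=\sum_i\mu_i$ is a probability measure with finite second moment. Throughout, we make the same assumption as \cite{CGN}.

\begin{as}[Interpolation function]\label{as}
The function $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, symmetric, concave, positively $1$-homogeneous, and nondecreasing in each variable. It is smooth and positive on $(0,\infty)^2$, and $\theta(1,1)=1$.
\end{as}

Building on the graph transport of Maas \cite{Maas} and the vector valued transport of Chen, Georgiou, and Tannenbaum \cite{CGT}, the dynamic distance $W=W_{\Omega\times\G}$ of \cite{CGN} is defined by
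\begin{equation}\label{Wdef}
W^2(\mu,\nu):=\inf\int_0^1\Big(\sum_i\int_\Omega|u_i|^2\,d\rho_i+\frac12\sum_{i,j}q_{ij}\int_\Omega v_{ij}^2\,d\theta(\rho_i,\rho_j)\Big)dt .
\end{equation}
The infimum is over narrowly continuous curves $\rho$ of probability measures on $\Omega\times\G$, from $\mu$ to $\nu$, with
\[
\partial_t\rho_i+\nabla\cdot(\rho_iu_i)=\frac12\sum_jq_{ij}\theta(\rho_i,\rho_j)(v_{ij}-v_{ji}).
\]
It is a metric \cite[Theorem 1.2]{CGN}. Without the spatial variable, \eqref{Wdef} is Maas's metric $W_\G$ on the probability simplex $\Delta\subseteq\R^n$, whose vertices we denote by $e_i$.

A \emph{plan} from $\mu$ to $\nu$ is a probability measure $\Gamma$ on pairs $((x,r),(y,r'))\in(\Rd\times\Delta)^2$ such that $\mu=\int r\,\delta_x\,d\Gamma$ and $\nu=\int r'\delta_y\,d\Gamma$. The static semimetric $D=D_{\Rd\times\G}$ of \cite{CGN} is
\begin{equation}\label{Ddef}
D^2(\mu,\nu):=\inf_\Gamma\int|x-y|^2+W_\G^2(r,r')\,d\Gamma .
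\end{equation}
Requiring $r$ and $r'$ to be vertices gives $\WW$, the $2$-Wasserstein metric on $\Rd\times\G$ for the squared ground distance $|x-y|^2+W_\G^2(e_i,e_j)$. This is a distance of the type studied by Bacon \cite{Bacon}.

The main theorem of \cite{CGN}, Theorem 1.4 there, states that
\begin{equation}\label{old}
W\le D\le\WW .
\end{equation}
That paper also shows that $D$ can fail the triangle inequality. For bounded $\Omega$, it proves a reverse bound $\WW\le C\sqrt W$, with $C$ growing with the diameter of $\Omega$. We know of no later improvement of these results.

\subsection{Main results}
The standard way to turn a semimetric into a metric is to use chains. Set
\[
D_N(\mu,\nu):=\inf\Big\{\sum_{k=1}^ND(\mu^{k-1},\mu^k):\ \mu^k\in\Pt(\Omega\times\G),\ \mu^0=\mu,\ \mu^N=\nu\Big\},\qquad D_\infty:=\inf_ND_N .
\]
Every metric below $D$ is below $D_\infty$. One might therefore expect \eqref{old} to improve to $W=D_\infty$. We show that this holds for exactly one interpolation function, and we identify $D_\infty$ for all of them.

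For $r\in\R^n_+$, $P\in(\Rd)^n$, and $\psi\in\R^n$, put $\bar r=\sum_ir_i$ and
\begin{gather*}
\E(r,\psi):=\sum_{i<j}q_{ij}\theta(r_i,r_j)(\psi_i-\psi_j)^2,\\
H(r,P,\psi):=\sum_ir_i|P_i|^2+\E(r,\psi),\qquad h(r,P,\psi):=\frac1{\bar r}\Big|\sum_ir_iP_i\Big|^2+\E(r,\psi),
\end{gather*}
with $h=0$ at $r=0$. The function $H$ is the Hamiltonian of $W$, whereas $h$ describes a particle whose components all share one velocity, as they do in \eqref{Ddef}. A plan can split a particle. This lets the components move separately, but it can make conversion between them more expensive. The best compromise is the concave envelope
\begin{equation}\label{hH}
\hH(r,P,\psi):=\sup\Big\{\sum_kh(r^k,P,\psi):\ r^k\in\R^n_+,\ \sum_kr^k=r\Big\},
\end{equation}
where the sums are finite. Define
\[
\hL(r,m,s):=\sup_{P,\psi}\big\{2(P\cdot m+\psi\cdot s)-\hH(r,P,\psi)\big\},
\]
and define $L$ in the same way from $H$. The \emph{relaxed distance} is
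\begin{equation}\label{hW}
\hW^2(\mu,\nu):=\inf\Big\{\int_0^1\!\!\int_\Omega\hL(\rho_t,m_t,s_t)\,dt:\ \partial_t\rho+\nabla\cdot m=s,\ \rho_0=\mu,\ \rho_1=\nu\Big\};
\end{equation}
see Definition \ref{def:sol}. Replacing $\hL$ by $L$ gives $W^2$. Finally, set
\[
\kappa^2:=\sup\big\{H(r,P,\psi)/\hH(r,P,\psi):\ r\in\Delta,\ H(r,P,\psi)>0\big\}.
\]
This is a finite dimensional quantity, depending only on $\theta$, $\G$, and $d$.

\begin{thm}\label{thm:main}
On $\Pt(\Omega\times\G)$, the following hold.
\begin{enumerate}[(i)]
\item $D_N$ decreases to $\hW$ as $N\to\infty$. Thus $\hW$ is the largest metric bounded above by $D$, and
\[
W\le\hW\le D_N\le D\le\WW .
\]
\item $\hW\le\kappa W$, and $\kappa$ is the smallest constant with this property.
\item $1\le\kappa\le\sqrt2$. On every graph, $\kappa=1$ if and only if $\theta(a,b)=(a+b)/2$, and $\kappa=\sqrt2$ for the harmonic mean $\theta(a,b)=2ab/(a+b)$.
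\end{enumerate}
\end{thm}

For the geometric mean on two nodes, $\kappa^2$ is the golden ratio; see Remark \ref{golden}. Our second result shows that, up to a constant, no limit in $N$ is needed.

\begin{thm}\label{thm:five}
There is a constant $C$, depending only on the weighted graph $\G$ and not on $\theta$, $d$, or $\Omega$, such that
\[
W\le D_5\le C\,W\qquad\text{on }\Pt(\Omega\times\G).
\]
\end{thm}

For a single step, we remove the boundedness hypothesis from the reverse inequality of \cite{CGN}. Let $Q:=\max_i\sum_{j\ne i}q_{ij}$ and $\Lambda:=\max_{i,j}W_\G^2(e_i,e_j)$.

\begin{thm}\label{thm:one}
On $\Pt(\Omega\times\G)$,
\[
\WW^2\le W^2+\Lambda\sqrt{Q/2}\;W .
\]
In particular, $W$ and $\hW$ are complete, and they induce the same topology as $\WW$.
\end{thm}

Neither the number five nor the exponent in Theorem \ref{thm:one} can be improved.

\begin{prop}[Sharpness]\label{prop:sharp}\leavevmode
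\begin{enumerate}[(i)]
\item For the path with four nodes and unit weights, and $\theta(a,b)=\sqrt{ab}$, the ratio $D_4/W$ is unbounded.
\item For every $\G$ and $\theta$, there are pairs of distinct measures along which $W\to0$ and $\liminf D^2/W>0$. On two nodes, the coefficient $\Lambda\sqrt{Q/2}$ in Theorem \ref{thm:one} is optimal.
\item For every $\G$ and $\theta$, no nonnegative Borel cost in place of $|x-y|^2+W_\G^2(r,r')$ makes \eqref{Ddef} bi-Lipschitz equivalent to $W$.
\end{enumerate}
\end{prop}

Our last result recovers $W$ exactly from static problems, for every $\theta$. Define the costs of pure transport and pure mutation by
\[
\sT^2(\alpha,\beta):=\sum_iW_2^2(\alpha_i,\beta_i),\qquad
\sM^2(\alpha,\beta):=\int W_\G^2\Big(\frac{d\alpha}{d\bar\alpha},\frac{d\beta}{d\bar\alpha}\Big)d\bar\alpha .
\]
Here $\sT=+\infty$ unless $\alpha_i$ and $\beta_i$ have equal mass for each $i$, and $\sM=+\infty$ unless $\bar\alpha=\bar\beta$.

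\begin{thm}\label{thm:split}
For $\mu,\nu\in\Pt(\Omega\times\G)$, let
\[
\Sigma_N^2(\mu,\nu):=\inf N\sum_{k=1}^N\big[\sT^2(\mu^{k-1},\sigma^k)+\sM^2(\sigma^k,\mu^k)\big],
\]
the infimum being over $\mu^k,\sigma^k\in\Pt(\Omega\times\G)$ with $\mu^0=\mu$ and $\mu^N=\nu$. Then $\Sigma_N(\mu,\nu)\to W(\mu,\nu)$.
\end{thm}

This notion of metric infimal convolution was proposed by Liero, Mielke, and Savar\'e \cite[Remark 8.19]{LMS}. De Ponti, Sodini, and Tamanini \cite{DST} proved the corresponding formula for the Hellinger--Kantorovich distance using its representation on a cone. Our proof works directly with the continuity equation.

\subsection{Perspectives}
The proof of Theorem \ref{thm:five} gives one linear program, with five plans as unknowns, whose value is comparable to $W^2$ at all scales. We do not optimize the constant in that comparison. We also obtain no rate for $D_N\to\hW$, and we do not decide whether this limit can be reached at a finite $N$ for all pairs of measures.

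\subsection{Organization of paper}
Section \ref{sec:graph} treats the graph metric and the Lagrangian $\hL$. Section \ref{sec:dist} establishes basic properties of the distances. Section \ref{sec:comp} proves the four theorems and ends with the examples for Proposition \ref{prop:sharp}. Three elementary lemmas are proved in Appendix \ref{app}.

\section{Optimal transport on graphs and the relaxed Lagrangian}\label{sec:graph}

\subsection{Notation and preliminaries}
An \emph{edge} is a pair $i\ne j$ with $q_{ij}>0$, and $q_*$ is the smallest edge weight. We write $r>0$ if all entries of $r$ are positive, $r\otimes w:=(r_iw)_i$ for $w\in\Rd$, and $\osc\psi:=\max_i\psi_i-\min_i\psi_i$. Functions on $Z:=\Rd\times\G$ are identified with maps $\Rd\to\R^n$, and $\la\phi,\mu\ra:=\sum_i\int\phi_i\,d\mu_i$.

Suppose $F$ takes values in $[0,\infty]$ and is lower semicontinuous and sublinear, that is, convex and positively $1$-homogeneous. For a vector measure $\omega$, we set $\int F(\omega):=\int F(d\omega/d|\omega|)\,d|\omega|$. By Jensen's inequality, this functional is sublinear and does not increase under push forward or convolution with a probability kernel. It is also narrowly lower semicontinuous \cite[Theorem 2.38]{AFP}.

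For $R>0$, fix a smooth radial map $\Pi_R:\Rd\to B_{2R}$ that is the identity on $B_R$ and satisfies $\|\nabla\Pi_R\|\le1$.

\subsection{Optimal transport on graphs}
Write $\E(r,\psi)=\psi\cdot\mathsf B(r)\psi$ with $\mathsf B(r)$ symmetric, and define
\[
g(r,s):=\sup_\psi\{2\psi\cdot s-\E(r,\psi)\}.
\]
In terms of the pseudoinverse, $g(r,s)=s\cdot\mathsf B(r)^\dagger s$ if $s$ is in the range of $\mathsf B(r)$, and $g(r,s)=+\infty$ otherwise. The function $g$ is lower semicontinuous, sublinear in $(r,s)$, nonincreasing in $r$, and $2$-homogeneous in $s$. Finiteness forces $\sum_is_i=0$, and this condition is sufficient when $r>0$. Moreover,
\[
L(r,m,s)=\sum_i\frac{|m_i|^2}{r_i}+g(r,s).
\]
Concavity and symmetry give $\theta(a,b)\le(a+b)/2$. Hence, whenever $g(r,s)<\infty$,
\begin{equation}\label{CS}
(\psi\cdot s)^2\le\E(r,\psi)\,g(r,s),\qquad\E(r,\psi)\le\tfrac12Q\,\bar r\,(\osc\psi)^2 .
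\end{equation}

For $r,r'\in\R^n_+$, let $W_\G^2(r,r')$ be the infimum of $\int_0^1g(p,\dot p)\,dt$ over absolutely continuous curves in $\R^n_+$ from $r$ to $r'$. This is the sublinear extension of the squared Maas metric. By reparametrization, $W_\G$ is also the infimum of the lengths $\int g(p,\dot p)^{1/2}dt$. On $\Delta$, the metric $W_\G$ induces the Euclidean topology, and minimizing curves exist and can be chosen as Borel functions of their endpoints; see \cite{Maas,EM} and \cite[Section 2]{CGN}. By convexity, $W_\G^2\le\Lambda$ on $\Delta\times\Delta$.

\begin{lem}\label{lem:edge}
For an edge $\{i,j\}$, $r\in\R^n_+$, $a>0$, and $\sigma\in(0,1]$,
\begin{align}
W_\G^2(r+ae_i,r+ae_j)&\le\frac{a^2}{q_*\theta(r_i,r_j)},\label{edge1}\\
W_\G^2\big(r,r+\sigma r_i(e_j-e_i)\big)&\le\frac{8r_i\sigma^2}{q_*\theta(1,\sigma)}.\label{edge2}
\end{align}
In particular, $\Lambda\le8(n-1)^2/q_*$.
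\end{lem}

\subsection{The relaxed Lagrangian}
By Carath\'eodory's theorem, the supremum in \eqref{hH} is attained with at most $n+1$ terms. Thus $\hH$ is upper semicontinuous. It is concave and $1$-homogeneous in $r$, and even and $2$-homogeneous in $(P,\psi)$. It follows that $\hL$, extended by $+\infty$ for $r\notin\R^n_+$, is nonnegative, lower semicontinuous, and sublinear, and that it is even and $2$-homogeneous in $(m,s)$.

\begin{lem}\label{lem:L}\leavevmode
\begin{enumerate}[(i)]
\item $\frac12H\le\hH\le H$ and $L\le\hL\le\kappa^2L$.
\item $\hL(r,r\otimes w,s)\le\bar r|w|^2+g(r,s)$. Where $\hL$ is finite, $(P\cdot m+\psi\cdot s)^2\le\hH\hL$, and likewise for $H$ and $L$. Neither $L$ nor $\hL$ increases when every $m_i$ is replaced by $Am_i$, for a matrix $A$ with $\|A\|\le1$.
\item On $\{r>0,\ \sum_is_i=0\}$, the function $\hL$ is finite and continuous, and
\[
\hL(r,m,s)=\inf\sum_k\big[\bar r^k|w^k|^2+g(r^k,s^k)\big].
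\]
The infimum is over finite families with $r^k>0$, $\sum_is_i^k=0$, and $\sum_k(r^k,r^k\otimes w^k,s^k)=(r,m,s)$.
\end{enumerate}
\end{lem}

\section{Vector valued optimal transport}\label{sec:dist}

\subsection{Dynamic distances}

\begin{defn}\label{def:sol}
A \emph{solution} in $\Omega$ is a triple $(\rho,m,s)$ as follows. The curve $(\rho_t)_{t\in[0,1]}$ is narrowly continuous in the probability measures on $\Omega\times\G$. The Borel families $m_t$ and $s_t$ of measures on $\Omega$ take values in $(\Rd)^n$ and $\R^n$, and their total variations are integrable in time. Finally, $\partial_t\rho_i+\nabla\cdot m_i=s_i$ in distributions on $(0,1)\times\Rd$. For $F\in\{L,\hL\}$, the \emph{action} is $\A_F:=\int_0^1\int F(\rho_t,m_t,s_t)\,dt$.
\end{defn}

Minimizing $\A_L$ gives \eqref{Wdef}. In one direction, take $m_i=\rho_iu_i$, let $s$ be the mutation term, and use the Cauchy--Schwarz inequality. In the other, finite action forces $m_i\ll\rho_i$ and $s\ll\bar\rho$. One then takes $v_{ij}=\psi_i-\psi_j$ on edges, with $\psi=\mathsf B(d\rho/d\bar\rho)^\dagger\,ds/d\bar\rho$.

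By a cutoff argument, every $C^1$ function $\phi$ that is bounded together with its first derivatives satisfies
\begin{equation}\label{weak}
\la\phi_t,\rho_t\ra-\la\phi_0,\rho_0\ra=\int_0^t\la\partial_\tau\phi_\tau,\rho_\tau\ra+\la\nabla\phi_\tau,m_\tau\ra+\la\phi_\tau,s_\tau\ra\,d\tau .
\end{equation}
Taking $\phi=e_i$ and using \eqref{CS}, we get
\begin{equation}\label{mass}
|\rho_{i,t}(\Omega)-\rho_{i,0}(\Omega)|\le\sqrt{Q\A_L/2}.
\end{equation}

\begin{prop}\label{prop:lower}
$\hW$ is a metric on $\Pt(\Omega\times\G)$, and $W\le\hW\le\min\{\kappa W,D_\infty\}$.
\end{prop}

\begin{proof}
Lemma \ref{lem:L}(i) gives $W\le\hW\le\kappa W$, and time reversal gives symmetry. Rescaling two solutions with actions $A_1,A_2$ to $[0,\tau]$ and $[\tau,1]$ produces a solution with action $A_1/\tau+A_2/(1-\tau)$. Optimizing in $\tau$ gives the triangle inequality.

It remains to show $\hW\le D$. Given a plan $\Gamma$, let $x_t=(1-t)x+ty$ and let $p_t$ be a Borel choice of minimizing curve from $r$ to $r'$. Then
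\[
(\rho_t,m_t,s_t):=\int\big(p_t,\ p_t\otimes(y-x),\ \dot p_t\big)\,\delta_{x_t}\,d\Gamma
\]
is a solution in $\Omega$ from $\mu$ to $\nu$. By Jensen's inequality and Lemma \ref{lem:L}(ii), its action $\A_{\hL}$ is at most the cost of $\Gamma$.
\end{proof}

We call a solution in $\Rd$ \emph{regular} if there are a ball $B$ and $c>0$ such that $\rho_i=c1_B+\tilde\rho_i$, where $\tilde\rho\ge0$, $m$, and $s$ are smooth on $[0,1]\times\Rd$ and supported in a fixed compact subset of the interior of $B$.

\begin{lem}\label{lem:reg}
Let $F\in\{L,\hL\}$ and $\eps>0$. Given a solution from $\mu$ to $\nu$ in $\Pt(\Rd\times\G)$ with $\A_F=A<\infty$, there is a regular solution with $\A_F\le A+\eps$ whose endpoints are within $\eps$ of $\mu$ and $\nu$ in $\WW$.
\end{lem}

\subsection{Static distances}
The obvious plans show that $D\le\sT$ and $D\le\sM$. Pushing forward by the nearest point projection onto a closed convex set does not increase $D$, $\sT$, or $\sM$. Consequently, \emph{$D_N$ and $\Sigma_N$ are unchanged if the intermediate measures are allowed to lie in $\Pt(\Rd\times\G)$.} We use this freely below. Note also that $D_N$ is nonincreasing in $N$, that $D_\infty$ satisfies the triangle inequality, and that $D_\infty\le\WW$.

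The next lemma absorbs small errors. Its transport step uses the linear interpolation argument of Peyre \cite{Peyre}.

\begin{lem}\label{lem:corr}
Let $\alpha,\beta\in\Pt(\Rd\times\G)$, where each $\alpha_i$ has a density that is at least $c>0$ on a ball $B$. Suppose $\beta=\alpha+S-\nabla\cdot M$, where $S$ and $M$ are bounded functions vanishing outside $B$, with $\sum_iS_i=0$ and $|S_i|\le c/2$. Then
\[
D_2(\alpha,\beta)\le C(c,\G)\,(\|S\|_{L^2}+\|M\|_{L^2}).
\]
\end{lem}

\begin{proof}
Along the segment from $\alpha$ to $\alpha+S$, all densities are at least $c/2$ on $B$. Hence $\sM(\alpha,\alpha+S)\le C\|S\|_{L^2}$. The curve $(1-t)(\alpha_i+S_i)+t\beta_i$ solves the classical continuity equation with flux $M_i$, and it dominates $(1-t)\frac c21_B$. By \cite[Theorem 8.3.1]{AGS},
\[
W_2(\alpha_i+S_i,\beta_i)\le\|M_i\|_{L^2}\int_0^1\Big(\frac2{c(1-t)}\Big)^{1/2}dt .
\]
This bounds $\sT(\alpha+S,\beta)$.
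\end{proof}

\section{Comparison of distances}\label{sec:comp}

\subsection{Proof of main theorem}
We first show that, over short times, one static step realizes the relaxed action up to an error that Lemma \ref{lem:corr} can absorb.

\begin{prop}\label{prop:upper}
Every regular solution with $\A_{\hL}<\infty$ satisfies $D_\infty^2(\rho_0,\rho_1)\le\A_{\hL}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:L}(iii), $a(t):=\int\hL(\rho_t,m_t,s_t)\,dx$ is continuous. By Lemma \ref{lem:corr}, $t\mapsto D_\infty(\rho_0,\rho_t)$ is continuous. It suffices to prove that, for each $t\in[0,1)$,
\begin{equation}\label{dini}
\limsup_{\tau\downarrow0}\tau^{-1}D_\infty(\rho_t,\rho_{t+\tau})\le\sqrt{a(t)} .
\end{equation}
Indeed, the continuous function $D_\infty(\rho_0,\rho_t)-\int_0^t\sqrt a$ then has nonpositive upper right derivative everywhere, so it is nonincreasing.

Fix $t$ and $\eps>0$. Cover the supports of $m_t$ and $s_t$ by finitely many small disjoint cubes whose closures lie in the interior of $B$. On each cube, replace $\rho_t$ by its componentwise infimum and $(m_t,s_t)$ by its value at the center, and decompose the resulting triple by Lemma \ref{lem:L}(iii). If the cubes are small enough, we obtain a finite list $(K_k,r^k,w^k,s^k)$, in which each cube $K_k$ may be repeated, such that $r^k>0$, $\sum_is^k_i=0$, and
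\begin{gather*}
\sum_kr^k1_{K_k}\le\rho_t,\qquad
\Big\|\sum_kr^k\otimes w^k1_{K_k}-m_t\Big\|_\infty+\Big\|\sum_ks^k1_{K_k}-s_t\Big\|_\infty\le\eps,\\
\sum_k|K_k|\big[\bar r^k|w^k|^2+g(r^k,s^k)\big]\le a(t)+\eps .
\end{gather*}
For small $\tau$, define the probability measure
\[
\beta_\tau:=\rho_t+\sum_k\big[(r^k+\tau s^k)1_{K_k+\tau w^k}-r^k1_{K_k}\big].
\]
Consider the plan that translates the $k$th piece by $\tau w^k$, changes its composition from $r^k/\bar r^k$ to $(r^k+\tau s^k)/\bar r^k$, and leaves the remaining mass fixed. It gives
\[
D^2(\rho_t,\beta_\tau)\le\sum_k|K_k|\big[\tau^2\bar r^k|w^k|^2+W_\G^2(r^k,r^k+\tau s^k)\big]\le\tau^2\big(a(t)+\eps+o(1)\big).
\]

Next, $1_{K_k+\tau w^k}-1_{K_k}=-\tau\nabla\cdot(w^k\chi^k_\tau)$, where $\chi_\tau^k:=\int_0^11_{K_k+\sigma\tau w^k}\,d\sigma$ converges to $1_{K_k}$ in $L^2$. Therefore $\beta_\tau=\rho_{t+\tau}+S-\nabla\cdot M$, with
\[
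S=\tau\sum_ks^k1_{K_k}-\int_t^{t+\tau}s_\sigma\,d\sigma,\qquad
M=\tau\sum_k(r^k+\tau s^k)\otimes w^k\chi_\tau^k-\int_t^{t+\tau}m_\sigma\,d\sigma .
\]
For small $\tau$, these fields vanish outside $B$, $\|S\|_\infty=O(\tau)$, and $\|S\|_{L^2}+\|M\|_{L^2}\le\tau(C\eps+o(1))$, with $C$ independent of $\eps$. Lemma \ref{lem:corr} with $\alpha=\rho_{t+\tau}$ now bounds the left side of \eqref{dini} by $\sqrt{a(t)+\eps}+C\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part (i).} Proposition \ref{prop:lower} gives $\hW\le D_\infty$. Conversely, apply Lemma \ref{lem:reg} to a nearly optimal solution in \eqref{hW}. Proposition \ref{prop:upper} and the bound $D_\infty\le\WW$ give $D_\infty\le(\hW^2+2\eps)^{1/2}+2\eps$ for every $\eps>0$.

\emph{Part (ii).} Only optimality remains. By upper semicontinuity of $\hH$, the supremum defining $\kappa$ may be restricted to $r>0$. Fix such an $r\in\Delta$ and $(P,\psi)$ with $H_0:=H(r,P,\psi)>0$. Put $m_i=r_iP_i$ and $s=\mathsf B(r)\psi$, so that
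\[
P\cdot m+\psi\cdot s=L(r,m,s)=H_0 .
\]
Translate so that $B_\eps\subseteq\Omega$ for small $\eps$. Let $\gamma$ be the uniform probability density on $B_\eps$, and choose $\chi\in C_c^\infty(B_\eps)$ with $0\le\chi\le\gamma$ and $\int\chi\ge1-\eps$. For small $t$, set
\[
\rho_t:=r\gamma+t\big(s\chi-\nabla\cdot(m\chi)\big).
\]
Since $\rho_t\ge(1-C_\eps t)r\gamma$ and $\int\chi^2/\gamma\le1$, this curve shows that
\begin{equation}\label{Wsmall}
W(\rho_0,\rho_t)\le t\sqrt{H_0}\,(1+o(1))\qquad\text{as }t\downarrow0 .
\end{equation}

To bound $\hW$ from below, use the test function $\phi_i(x):=\psi_i+P_i\cdot\Pi_\eps(x)$. With $C$ independent of $\eps$ and $t$,
\[
\la\phi,\rho_t-\rho_0\ra\ge t(H_0-C\eps),\qquad
\hH(r',\nabla\phi(x),\phi(x))\le\hH(r',P,\psi)+C\eps\bar r' .
\]
The second inequality holds for all $x$ and $r'$, because the same inequality holds for $h$. Let $(\rho',m',s')$ be any solution from $\rho_0$ to $\rho_t$ with $\A_{\hL}=O(t^2)$. By Lemma \ref{lem:L}(i) and \eqref{Wsmall}, nearly optimal solutions have this property. From \eqref{weak}, Lemma \ref{lem:L}(ii), and concavity of $\hH$ in $r$,
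\[
\la\phi,\rho_t-\rho_0\ra^2\le\A_{\hL}\Big(\int_0^1\hH(\rho'_\tau(\Omega),P,\psi)\,d\tau+C\eps\Big).
\]
By \eqref{mass}, $\rho'_\tau(\Omega)=r+O(t)$ uniformly in $\tau$. Together with \eqref{Wsmall}, this yields
\[
\liminf_{t\downarrow0}\frac{\hW(\rho_0,\rho_t)}{W(\rho_0,\rho_t)}\ge\frac{H_0-C\eps}{\sqrt{H_0\,(\hH(r,P,\psi)+C\eps)}} .
\]
Let $\eps\to0$ and take the supremum over $(r,P,\psi)$.

\emph{Part (iii).} Lemma \ref{lem:L}(i) gives $1\le\kappa\le\sqrt2$. For the arithmetic mean, $H$ is linear in $r$ and agrees with $h$ at the vertices, so $\hH=H$.

Conversely, suppose $\kappa=1$. Label the nodes so that $\{1,2\}$ is an edge, and take $r=(e_1+e_2)/2$, $P_1\ne P_2$, and $\psi_1\ne\psi_2$. Suppressing $(P,\psi)$, an optimal decomposition in \eqref{hH} satisfies
\[
H(r)=\sum_kh(r^k)\le\sum_kH(r^k)\le H(r).
\]
Thus $h(r^k)=H(r^k)$ for each $k$. By strict convexity of $|\cdot|^2$, each $r^k$ is a multiple of $e_1$ or $e_2$, so $H(r)=\frac12H(e_1)+\frac12H(e_2)$. On the cone spanned by $e_1$ and $e_2$, every term of $H$ is linear in $r$, except possibly the term of the edge $\{1,2\}$. It follows that $\theta(1,0)=\theta(\frac12,\frac12)=\frac12$. The concave function $a\mapsto\theta(a,1-a)$ then has equal values at $0$, $\frac12$, and $1$, so it is constant. Hence $\theta$ is the arithmetic mean.

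For the harmonic mean, take $P_1=-P_2$ a unit vector and $q_{12}(\psi_1-\psi_2)^2=2$. Since $\theta(a,0)=0$, on the segment from $e_1$ to $e_2$ we have $h=(r_1-r_2)^2+4r_1r_2=1$. At its midpoint, $\hH=1$ and $H=2$.
\end{proof}

\begin{rem}[Geometric mean on two nodes]\label{golden}
Let $r=(a,1-a)$ and put
\[
y=\sqrt{a(1-a)},\quad\ell=a|P_1|^2+(1-a)|P_2|^2,\quad b=|P_1-P_2|^2,\quad k=q_{12}(\psi_1-\psi_2)^2 .
\]
Then $H=\ell+ky$, $h=\ell-by^2+ky$, and $\ell\ge by^2$. If $by=0$, then $\hH=H$. Otherwise let $c=k/(by)$. If $c>2$, then $H/\hH\le H/h\le(1+c)/c<3/2$. If $c\le2$, the function $ky-by^2$ of $a$ attains its maximum $k^2/(4b)$ on both sides of the given point, so $\hH=\ell+k^2/(4b)$. Hence $H/\hH\le(1+c)/(1+c^2/4)$, with equality when $aP_1+(1-a)P_2=0$. Maximizing in $c$ gives $\kappa^2=(1+\sqrt5)/2$.
\end{rem}

\subsection{Proof of bi-Lipschitz equivalence}
We argue by duality. For $z=(x,i)$ and $z'=(y,j)$ in $Z$, let
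\[
\cc(z,z'):=|x-y|^2+\Lambda1_{i\ne j},
\]
which is the square of a metric. For a bounded function $f$ on $Z$, define
\[
f^\flat(z):=\inf_{z'}\{f(z')+4\cc(z,z')\},\qquad f^\sharp(z):=\sup_{z'}\{f(z')-4\cc(z,z')\}.
\]
These functions are bounded and Lipschitz in $x$, and their components differ by at most $4\Lambda$ at each point. Their use below is in the spirit of the regularization of Lasry and Lions \cite{LL}.

\begin{prop}\label{prop:dual}
Let $\phi^0,\dots,\phi^5$ be bounded functions on $Z$ such that
\begin{equation}\label{constraint}
r'\cdot\phi^k(y)-r\cdot\phi^{k-1}(x)\le|x-y|^2+W_\G^2(r,r')
\end{equation}
for $1\le k\le5$, all $x,y\in\Rd$, and all $r,r'\in\Delta$. Then there are bounded Lipschitz functions $U\le\phi^0$ and $V\ge\phi^5$ such that, for a.e.\ $x$, all $r\in\R^n_+$, and $\Phi\in\{U,V\}$,
\begin{equation}\label{goal}
H(r,\nabla\Phi(x),\Phi(x))\le C_0\,r\cdot(U-V)(x).
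\end{equation}
The constant $C_0$ depends only on $\G$.
\end{prop}

\begin{proof}
Taking $r$ and $r'$ to be vertices in \eqref{constraint} gives
\begin{equation}\label{vertex}
\phi^k(z')\le\phi^{k-1}(z)+\cc(z,z'),\qquad\text{and in particular}\quad\phi^k\le\phi^{k-1}.
\end{equation}

\emph{Step 1: a gap function that is controlled across edges.} Let $\omega:=(\phi^0)^\flat-(\phi^5)^\sharp$. Use \eqref{constraint} for $k=1$ and $k=5$, with a vertex in the outer position, together with $W_\G^2(e_j,r)\le\Lambda1_{i\ne j}+W_\G^2(e_i,r)$. For all $i$ and $r\in\Delta$, this gives
\[
r\cdot\phi^1(x)\le(\phi^0)^\flat(x,i)+W_\G^2(e_i,r),\qquad
r\cdot\phi^4(x)\ge(\phi^5)^\sharp(x,i)-W_\G^2(e_i,r).
\]
Subtracting these and using $\phi^1\ge\phi^4$, we see that
\[
\gamma(x,j):=\inf\Big\{\frac{\omega(x,i)+2W_\G^2(e_i,r)}{r_j}:\ 1\le i\le n,\ r\in\Delta,\ r_j>0\Big\}
\]
satisfies $0\le\phi^1-\phi^4\le\gamma\le\omega$. The last inequality comes from the choice $i=j$, $r=e_j$.

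Let $\{j,l\}$ be an edge and $\sigma\in(0,1]$. If $(i,r)$ is admissible for $\gamma(x,j)$, then $(i,r+\sigma r_j(e_l-e_j))$ is admissible for $\gamma(x,l)$, and the new denominator is at least $\sigma r_j$. The triangle inequality and \eqref{edge2} give
\begin{equation}\label{edgegap}
\sigma\gamma(x,l)\le2\gamma(x,j)+\frac{32\sigma^2}{q_*\theta(1,\sigma)} .
\end{equation}
Now set
\[
\zeta(z):=\inf_{z'}\{\gamma(z')+2\cc(z,z')\},\qquad\text{so that }0\le\zeta\le\gamma .
\]
Then $\zeta$ also satisfies \eqref{edgegap}. To see this, take a competitor $z'=(y,j')$ for $\zeta(x,j)$. If $j'=j$, use $(y,l)$ as a competitor for $\zeta(x,l)$ and apply \eqref{edgegap} at $y$. If $j'\ne j$, use $z'$ itself, noting that $\cc((x,l),z')\le\cc((x,j),z')$.

\emph{Step 2: construction of $U$ and $V$.} Define
\[
f:=\min\{\phi^0,\phi^1+\gamma\},\quad\tilde f:=\max\{\phi^5,\phi^4-\gamma\},\quad U:=f^\flat,\quad V:=\tilde f^\sharp,\quad\xi:=U-V .
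\]
Since $f\ge\phi^1$ and $\tilde f\le\phi^4$, inequality \eqref{vertex} gives
\begin{equation}\label{order}
\phi^5\le V\le\phi^3\le\phi^2\le U\le\phi^0 .
\end{equation}
Fix $z$. The value $\xi(z)$ is the infimum over $z',z''$ of
\[
\Theta:=f(z')-\tilde f(z'')+4\cc(z,z')+4\cc(z,z'').
\]
By \eqref{vertex}, $\phi^1(z')-\phi^4(z'')\ge-\cc(z',z'')\ge-2\cc(z,z')-2\cc(z,z'')$. Hence
\begin{equation}\label{Theta}
\Theta\ge(f-\phi^1)(z')+(\phi^4-\tilde f)(z'')+2\cc(z,z')+2\cc(z,z''),
\end{equation}
and all four terms on the right are nonnegative. If $f(z')=(\phi^1+\gamma)(z')$ or $\tilde f(z'')=(\phi^4-\gamma)(z'')$, this shows $\Theta\ge\zeta(z)$. In the remaining case, $f(z')=\phi^0(z')$ and $\tilde f(z'')=\phi^5(z'')$, so $\Theta\ge\omega(z)\ge\zeta(z)$. On the other hand, $z''=z'$ gives $\Theta\le3\gamma(z')+8\cc(z,z')$. We conclude that
\begin{equation}\label{xizeta}
\zeta\le\xi\le4\zeta .
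\end{equation}

Suppose $U$ and $V$ are differentiable at $z=(x,i)$. Optimizing sequences for $U(z)$ and $V(z)$ are bounded, so along subsequences their spatial components converge to points $x'$ and $x''$. Using these sequences as competitors at nearby points gives $\nabla U(z)=8(x-x')$ and $\nabla V(z)=8(x''-x)$. By \eqref{Theta}, $\xi(z)\ge2|x-x'|^2+2|x-x''|^2$. Therefore
\begin{equation}\label{grad}
|\nabla U|^2+|\nabla V|^2\le32\,\xi\qquad\text{a.e.}
\end{equation}

\emph{Step 3: the graph term.} Fix $x$, which we suppress, an edge $\{j,l\}$, and $r\in\R^n_+$. Put $\vartheta:=\theta(r_j,r_l)$ and $E:=r_j\xi_j+r_l\xi_l$. We must bound $\vartheta(\Phi_l-\Phi_j)^2$ by $CE$, and we may assume $\vartheta>0$.

Let $p=r_je_j+r_le_l$ and $a>0$. By \eqref{order}, the homogeneous form of \eqref{constraint} with $k=3$ and $x=y$, and \eqref{edge1},
\[
a(V_l-U_j)-E=(p+ae_l)\cdot V-(p+ae_j)\cdot U\le\frac{a^2}{q_*\vartheta}.
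\]
Optimizing in $a$ gives
\begin{equation}\label{cross}
q_*\vartheta\,(V_l-U_j)_+^2\le4E .
\end{equation}

Next, with $b:=\min\{\zeta_l,1\}$ and $c_0:=\min\{1,q_*/64\}$, we claim that
\begin{equation}\label{own}
c_0\vartheta\,b^2\le4E .
\end{equation}
If $r_l\ge r_j$, then $\vartheta b^2\le r_l\zeta_l\le E$. Otherwise, normalize $r_j=1$, so that $\vartheta\le1$, and put $\sigma:=c_0b\vartheta\le1$. If $\sigma\le r_l$, then $c_0\vartheta b^2=\sigma b\le r_l\zeta_l\le E$. If $\sigma>r_l$, then $\theta(1,\sigma)\ge\vartheta$, and \eqref{edgegap} for $\zeta$ gives
\[
\sigma b\le2\zeta_j+\frac{32c_0}{q_*}\sigma b\le2\zeta_j+\frac{\sigma b}2 .
\]
Thus $\sigma b\le4\zeta_j\le4E$, which proves \eqref{own}.

Finally, $\Phi_l-\Phi_j\le U_l-V_j=(V_l-U_j)+\xi_j+\xi_l$, and also $\Phi_l-\Phi_j\le4\Lambda$. By \eqref{xizeta},
\[
(\Phi_l-\Phi_j)_+\le(V_l-U_j)_++4\max\{1,\Lambda\}\big(\min\{\zeta_j,1\}+\min\{\zeta_l,1\}\big).
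\]
Apply \eqref{cross} and \eqref{own}, together with their versions with $j$ and $l$ exchanged. Summing over edges gives $\E(r,\Phi)\le C\,r\cdot\xi$. By Lemma \ref{lem:edge}, $C$ can be chosen to depend only on $\G$. Adding \eqref{grad} proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The lower bound is part of Theorem \ref{thm:main}. For the upper bound, we first show that continuous potentials as in Proposition \ref{prop:dual} satisfy
\begin{equation}\label{dualbound}
\la\phi^5,\nu\ra-\la\phi^0,\mu\ra\le\tfrac14C_0W^2(\mu,\nu).
\end{equation}
Condition \eqref{goal} is convex in $(\nabla\Phi,\Phi,U-V)$. It therefore survives mollification of $U$ and $V$, and it then holds with $\Phi$ replaced by $\phi_t=(1-t)U+tV$. Since $P\cdot m+\psi\cdot s\le H/C_0+C_0L/4$, identity \eqref{weak} gives $\la V,\nu\ra-\la U,\mu\ra\le C_0\A_L/4$ for every solution from $\mu$ to $\nu$. Removing the mollification and using $U\le\phi^0$ and $V\ge\phi^5$ proves \eqref{dualbound}.

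Let $B$ be a closed ball centered at the origin, with nearest point projection $\pi$. Let $I_B$ be the least total cost of five consecutive plans $\Gamma^1,\dots,\Gamma^5$ on $(B\times\Delta)^2$ leading from $\pi_\#\mu$ to $\pi_\#\nu$. Then $I_B$ is the minimum over five arbitrary probability measures $\Gamma^k$ on $(B\times\Delta)^2$ of the supremum over $\phi^0,\dots,\phi^5\in C(B;\R^n)$ of
\[
\la\phi^5,\pi_\#\nu\ra-\la\phi^0,\pi_\#\mu\ra+\sum_{k=1}^5\int\big[|x-y|^2+W_\G^2(r,r')-r'\cdot\phi^k(y)+r\cdot\phi^{k-1}(x)\big]d\Gamma^k .
\]
This expression is affine and continuous in each group of variables, and the measures range over a compact convex set. Sion's minimax theorem \cite{Sion} lets us exchange the minimum and the supremum. Adding constants to the potentials, which leaves the expression unchanged, we may arrange that each bracket has minimum zero. Hence $I_B$ is the supremum of $\la\phi^5\circ\pi,\nu\ra-\la\phi^0\circ\pi,\mu\ra$ over continuous potentials satisfying \eqref{constraint} on $B$. The functions $\phi^k\circ\pi$ satisfy \eqref{constraint} on $\Rd$, so \eqref{dualbound} gives $I_B\le C_0W^2(\mu,\nu)/4$.

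Now let $B$ increase to $\Rd$. The optimal plans have bounded costs, and so bounded second moments. A subsequence converges narrowly to five consecutive plans from $\mu$ to $\nu$. By lower semicontinuity, their total cost is at most $C_0W^2(\mu,\nu)/4$. The Cauchy--Schwarz inequality gives $D_5^2\le5C_0W^2/4$.
\end{proof}

\subsection{Proof of the global H\"older estimate}
We test the continuity equation against the Hopf--Lax semigroup, a device familiar from the work of Kuwada \cite{Kuwada}.

\begin{proof}[Proof of Theorem \ref{thm:one}]
The quantity $\WW^2$ is at most the optimal transport cost on $Z$ for $\cc$. By Kantorovich duality \cite[Theorem 5.10]{Villani}, that cost is the supremum of $\la f',\nu\ra-\la f,\mu\ra$ over bounded continuous functions with $f'(z')-f(z)\le\cc(z,z')$. Replacing $f$ by $\sup_{z'}\{f'(z')-\cc(\cdot,z')\}$, we may assume that $f$ is Lipschitz. Define
\[
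\phi_t(x,i):=\inf_{(y,j)\in Z}\big\{f(y,j)+|x-y|^2/t+\Lambda1_{i\ne j}\big\}.
\]
Each component is the Hopf--Lax evolution of a bounded Lipschitz function. Thus $\phi$ is bounded and Lipschitz, $\phi_0\le f$, $\phi_1\ge f'$, and
\[
\partial_t\phi_i+\tfrac14|\nabla\phi_i|^2\le0\quad\text{a.e.},\qquad\osc\phi_t(x)\le\Lambda .
\]
These two convex constraints survive a small forward shift in time followed by mollification. So \eqref{weak} and \eqref{CS} give, for every solution from $\mu$ to $\nu$,
\[
\la f',\nu\ra-\la f,\mu\ra\le\int_0^1\!\!\int\sum_i\frac{|m_i|^2}{\rho_i}\,dt+\Lambda\sqrt{Q/2}\,\Big(\int_0^1\!\!\int g(\rho,s)\,dt\Big)^{1/2}\le\A_L+\Lambda\sqrt{Q\A_L/2}.
\]
This proves the inequality. Combined with $W\le\hW\le\WW$, it shows that the three metrics have the same Cauchy sequences and the same convergent sequences. The metric $\WW$ is complete, being a Wasserstein metric over a complete separable space.
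\end{proof}

\subsection{Proof of the splitting formula}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Write $I_k=[(k-1)/N,k/N]$.

\emph{Upper bound.} Let $\Sigma:=\limsup_N\Sigma_N$. Concatenating chains with $\lfloor\tau N\rfloor$ and $N-\lfloor\tau N\rfloor$ steps, and optimizing in $\tau$, shows that $\Sigma$ satisfies the triangle inequality. Subdividing geodesics gives $\Sigma\le\sT$ and $\Sigma\le\sM$. Any plan for $\WW$ can be carried out by first moving the mass and then changing its labels, so $\Sigma\le2\WW$. By Lemma \ref{lem:reg}, it therefore suffices to prove $\Sigma^2(\rho_0,\rho_1)\le\A_L$ for regular solutions of finite action.

Put $\mu^k=\rho_{k/N}$ and $\sigma^k=\mu^k-\int_{I_k}s_t\,dt$, so that $\sigma^k-\mu^{k-1}=-\nabla\cdot\int_{I_k}m_t\,dt$. By regularity, the segments from $\mu^{k-1}$ to $\sigma^k$ and from $\sigma^k$ to $\mu^k$ dominate $(1-C/N)\rho_t$ for every $t\in I_k$. Use them as competitors in the dynamic formulas for $W_2$ and $W_\G$. Jensen's inequality gives
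\[
N\big[\sT^2(\mu^{k-1},\sigma^k)+\sM^2(\sigma^k,\mu^k)\big]\le(1-C/N)^{-1}\int_{I_k}\int L(\rho_t,m_t,s_t)\,dt .
\]
Sum over $k$ and let $N\to\infty$.

\emph{Lower bound.} Along a subsequence, take chains whose costs $A_N$ converge to $\liminf_N\Sigma_N^2<\infty$. On $I_k$, let $(\alpha_t,m_t)$ be a componentwise $W_2$ geodesic from $\mu^{k-1}$ to $\sigma^k$, with its flux. Let $\beta_t$ be a pointwise $W_\G$ geodesic from $\sigma^k$ to $\mu^k$, and let $s_t=\partial_t\beta_t$. Then
\begin{equation}\label{AN}
\int_0^1\!\!\int\Big[\sum_i\frac{|m_i|^2}{\alpha_i}+g(\beta,s)\Big]dt=A_N .
\end{equation}
The signed measures $\rho^N_t:=\alpha_t+\beta_t-\sigma^k$, $t\in I_k$, form a continuous curve from $\mu$ to $\nu$ satisfying \eqref{weak} with $m$ and $s$.

By \eqref{AN} and \eqref{CS}, the curves $\rho^N$ are uniformly $\frac12$-H\"older in the bounded Lipschitz norm, and $\alpha_t$ and $\beta_t$ are within $O(N^{-1/2})$ of $\rho_t^N$ in that norm. The second moments of $\alpha_t$ and $\beta_t$ are uniformly bounded, since $\sum_k\sT(\mu^{k-1},\sigma^k)\le\sqrt{A_N}$. By the Arzel\`a--Ascoli argument, along a further subsequence, $\alpha_t$ and $\beta_t$ converge narrowly for each $t$ to the same continuous curve $\rho_t$ from $\mu$ to $\nu$.

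The Cauchy--Schwarz inequality and \eqref{AN} show that $m_t\,dt$ and $s_t\,dt$ are bounded and tight, so we may assume that they converge too. Apply lower semicontinuity separately to the two terms of \eqref{AN}. The limit triple has action at most $\lim A_N$. In particular, its last two entries are absolutely continuous with respect to $\bar\rho_t\,dt$. Passing to the limit in \eqref{weak} shows that it is a solution in $\Omega$. Hence $W^2\le\liminf_N\Sigma_N^2$.
\end{proof}

\subsection{Examples of sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
\emph{Part (i).} Label the path $1,2,3,4$. For small $\eps$, choose $x_0,x_1\in\Omega$ with $|x_0-x_1|=\eps^{1/4}$, put $\eta=\eps^{5/4}$, and let
\[
\mu=\tfrac12e_1\delta_{x_0}+\tfrac12e_4\delta_{x_1},\qquad
\nu=(\tfrac12-\eta)e_1\delta_{x_0}+(\tfrac12+\eta)e_4\delta_{x_1}.
\]
The following five steps lead from $\mu$ to $\nu$.
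\begin{enumerate}[(1)]
\item Convert mass $\eps$ from label $1$ to label $2$ at $x_0$, and from label $4$ to label $3$ at $x_1$.
\item Move label $3$ to $x_0$.
\item Convert mass $\eta$ from label $2$ to label $3$.
\item Move label $3$ back to $x_1$.
\item Convert all of label $2$ to label $1$, and all of label $3$ to label $4$.
\end{enumerate}
Each step has squared cost $O(\eps^{3/2})$. This follows from \eqref{edge2} for steps 1 and 5, from \eqref{edge1} for step 3, and directly for steps 2 and 4. Thus $W(\mu,\nu)=O(\eps^{3/4})$.

Suppose that $D_4/W$ is bounded. Then there are plans $\Gamma^1,\dots,\Gamma^4$ through measures $\mu,\mu^1,\mu^2,\mu^3,\nu$, each of cost $O(\eps^{3/2})$. Let $X$ be the half space of points closer to $x_0$ than to $x_1$, and define
\[
p^0:=\int_{y\in X}r\,d\Gamma^1,\qquad
p^1:=\int_{y\in X}r'\,d\Gamma^1=\mu^1(X)=\int_{x\in X}r\,d\Gamma^2,\qquad
p^2:=\int_{x\in X}r'\,d\Gamma^2 .
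\]
By sublinearity of $W_\G^2$, there is a curve $p$ in $\R^4_+$ from $p^0$ through $p^1$ to $p^2$ whose speed $\mathsf v=g(p,\dot p)^{1/2}$ satisfies $\int\mathsf v\,dt\lesssim\eps^{3/4}$. Its total mass is constant and at most one. We have $p^0_2=p^0_3=0$. Also $p_4^0\lesssim\eps$, because this mass travels a distance at least $\eps^{1/4}/2$ under $\Gamma^1$.

We apply $|\psi\cdot\dot p|\le\E(p,\psi)^{1/2}\mathsf v$ three times. First, let $\psi=(0,1,1,1)$ and let $Y$ be the maximum of $p_2+p_3+p_4$ along the curve. Then $Y\lesssim\eps+\eps^{3/4}Y^{1/4}$, so $Y\lesssim\eps$. Second, $\psi=e_3$ gives
\[
\max p_3\lesssim\eps^{3/4}(\eps\max p_3)^{1/4},\qquad\text{so}\quad\max p_3\lesssim\eps^{4/3}.
\]
Third, $\psi=(0,0,1,1)$ gives
\[
|(p_3^2+p_4^2)-(p_3^0+p_4^0)|\lesssim\eps^{3/4}(\eps\cdot\eps^{4/3})^{1/4}=\eps^{4/3}.
\]
The same estimate holds with $X$ replaced by its complement, by reversing the labels and using conservation of mass. Adding the two estimates shows that the total mass of labels $3$ and $4$ differs by $O(\eps^{4/3})$ between $\mu$ and $\mu^2$. Applying the argument to $\Gamma^4$ and $\Gamma^3$ in reverse gives the same bound between $\nu$ and $\mu^2$. Hence $\eps^{5/4}=\eta\lesssim\eps^{4/3}$, which is false for small $\eps$.

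\emph{Part (ii).} We use a variant of the examples in \cite[Section 4.5]{CGN}. Take an edge $\{i,j\}$, points $x,y\in\Omega$ with $0<|x-y|\le\eps^2$, and
\[
\mu=\tfrac12e_i\delta_x+\tfrac12e_j\delta_y,\qquad
\nu=(\tfrac12-\eps)e_i\delta_x+(\tfrac12+\eps)e_j\delta_y .
\]
Move label $j$ to $x$, convert mass $\eps$, and move label $j$ back. By \eqref{edge1},
\[
W(\mu,\nu)\le D_3(\mu,\nu)\le(1+o(1))\,\eps\sqrt{2/q_*}.
\]
Both marginals of any plan from $\mu$ to $\nu$ are concentrated on $\{(x,e_i),(y,e_j)\}$. The plan must therefore send mass at least $\eps$ from $(x,e_i)$ to $(y,e_j)$, and so $D^2(\mu,\nu)\ge\eps W_\G^2(e_i,e_j)$. This gives
\[
\liminf_{\eps\to0}D^2/W\ge W_\G^2(e_i,e_j)\sqrt{q_*/2}.
\]
On two nodes, the right side equals $\Lambda\sqrt{Q/2}$.

\emph{Part (iii).} Let $D'$ be defined by \eqref{Ddef} with another cost, and suppose $D'\ge W/C$. For the measures of part (ii), the same observation about plans, followed by \eqref{mass}, gives
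\[
D'(\mu,\nu)^2\ge\eps\,D'(e_i\delta_x,e_j\delta_y)^2\ge\frac{2\eps}{C^2Q}.
\]
Since $W(\mu,\nu)=O(\eps)$, the ratio $D'/W$ is unbounded.
\end{proof}

\appendix
\section{Proofs of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Keeping only one edge in $\E$ gives $g(p,a(e_j-e_i))\le a^2/(q_*\theta(p_i,p_j))$. Using the straight segment and monotonicity of $\theta$ proves \eqref{edge1}. For \eqref{edge2}, assume $r_i>0$. The segment satisfies $p_i\ge(1-t)r_i$ and $p_j\ge t\sigma r_i$, so
\[
\theta(p_i,p_j)\ge\min\{t,1-t\}\,r_i\,\theta(1,\sigma).
\]
Since $\int_0^1\min\{t,1-t\}^{-1/2}dt=2\sqrt2$, estimating its length gives \eqref{edge2}. Taking $r=e_i$ and $\sigma=1$, and following a path of at most $n-1$ edges, gives the bound on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L}]
(i) Since $h\le H$ and $H$ is superadditive in $r$, we have $\hH\le H$. Splitting $r$ into its coordinates gives $\hH\ge\sum_ir_i|P_i|^2$, and the trivial decomposition gives $\hH\ge\E$. Hence $\hH\ge H/2$. Taking conjugates in $H/\kappa^2\le\hH\le H$ gives the bounds on $\hL$.

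(ii) The first claim follows from $\hH\ge h$, and the second from scaling $(P,\psi)$ in the definition of $\hL$. The third follows because $H$ and $h$, and hence $\hH$, do not increase when every $P_i$ is replaced by $A^\top P_i$.

(iii) By (i), the convex function $\hL$ is finite on the stated relatively open set, so it is continuous there. Fix $r>0$, and let $\tilde L(m,s)$ denote the infimum in the statement. It is convex, because two admissible families can be scaled and combined. It is finite, because $r$ is the sum of the $n$ linearly independent positive vectors $\frac1{2n}r+\frac12r_ke_k$. Optimizing over each $w^k$ and $s^k$ separately gives
\[
\sup_{m,s}\big\{2(P\cdot m+\psi\cdot s)-\tilde L(m,s)\big\}=\sup\Big\{\sum_kh(r^k,P,\psi):\ r^k>0,\ \sum_kr^k=r\Big\}.
\]
By continuity of $h$, the right side equals $\hH(r,P,\psi)$. The Fenchel--Moreau theorem gives $\tilde L=\hL(r,\cdot,\cdot)$.
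\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
We make three modifications, choosing the parameter of each after the preceding ones have been fixed.

First, replace $(\rho_i,m_i,s_i)$ by the push forward of $(\rho_i,\nabla\Pi_R\,m_i,s_i)$ under $\Pi_R$. Testing \eqref{weak} with $\phi\circ\Pi_R$ shows that this is a solution, and it is supported in $\overline{B_{2R}}$. By Lemma \ref{lem:L}(ii) and Jensen's inequality, its action is at most $A$.

Second, compress time to $[\tau,1-\tau]$, and extend the curve as a constant outside this interval, with $m=s=0$. Convolve in space and time with a smooth probability kernel of radius less than $\tau$. The action is now at most $A/(1-2\tau)$, and the new endpoints are spatial mollifications of the previous ones.

Third, choose a ball $B$ containing all supports in its interior, and let $\gamma$ be the uniform probability measure on $B\times\G$. Replace the solution by $(1-\lambda)(\rho,m,s)+\lambda(\gamma,0,0)$, with $\lambda\in(0,1)$. The result is regular, and its action has not increased.

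At each stage, the endpoints converge narrowly and with their second moments as, respectively, $R\to\infty$, $\tau\to0$, and $\lambda\to0$. They therefore converge in $\WW$.
\end{proof}

\end{document}
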